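\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathrm{Mat}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\rit}{\textup{RIT}}
\newcommand{\nsing}{\textup{\textsc{NSingular}}}
\newcommand{\ub}[1]{\underline{#1}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\nul}{null}

\title{Black-Box Identity Testing of Noncommutative Rational Formulas
via Hilbert Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
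Rational Identity Testing ($\rit$) asks whether a formula with addition,
multiplication and inverse gates over noncommuting variables computes zero.
Arvind, Chatterjee, and Mukhopadhyay \cite{ACM24} constructed a hitting set of
quasipolynomial size for this problem. A recent preprint of OpenAI
\cite{OAI26b} reduced the size to a polynomial.

We give a short, self-contained proof of the polynomial bound, and hence of the
theorem of \cite{ACM24}. For formulas of size $s$, the hitting set consists of
$s^{O(1)}$ tuples of rational matrices of dimension $O(s^3)$, given in closed
form in terms of Hilbert matrices. The analysis comes down to comparing degrees
in two determinants. It uses no division algebras, dimension expanders,
branching programs, or depth reduction.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A noncommutative rational formula builds an expression from variables and
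scalars by addition, multiplication and inversion. Its natural inputs are
square matrices, and it is defined at a matrix tuple only if every inverse gate
receives an invertible matrix. Up to agreement on their common domain, such
expressions form the free skew field \cite{Ami66}. In contrast with the
commutative case, nested inverses cannot always be removed. The largest number
of inverse gates on a path in the formula is called its \emph{inversion height}.

Hrube\v{s} and Wigderson \cite{HW15} posed the problem $\rit$ of deciding
whether a rational formula computes zero. They reduced it to $\nsing$, which
asks whether a linear matrix $A_0+\sum_i A_ix_i$ becomes invertible under some
matrix substitution. Both problems have deterministic polynomial-time white-box
algorithms \cite{GGOW16,IQS18} and randomized polynomial-time black-box
algorithms \cite{DM17}.

A deterministic black-box algorithm needs a \emph{hitting set}: a list of
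matrix tuples such that each nonzero formula of the given size is defined and
nonzero on one of them. The first efficient construction for arbitrary
inversion height was the following.

\begin{theorem}[Arvind, Chatterjee, and Mukhopadhyay \cite{ACM24}]\label{thm:acm}
Rational formulas in $n$ variables of size $s$ and inversion height $\theta$
have a hitting set in $\M_{\ell}(\Q)^n$ with $\ell=s^{O(\theta)}$, whose size
and deterministic construction time are $(ns)^{O(\theta^5\log s)}$.%
\footnote{In the exponents, $\theta$ is to be read as $\max(\theta,1)$, since
scalar substitutions do not hit $x_1x_2-x_2x_1$.}
\end{theorem}

In September 2026, OpenAI \cite{OAI26b} made the size, the dimension and the
time polynomial in $n$ and $s$.

\subsection{Our Results}

The contribution of this paper is a simpler proof. We prove the following
statement from first principles.

\begin{theorem}\label{thm:main}
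Let $n,s\geq1$ and $N=55s^3$. In deterministic $\poly(n,s)$ time one can
construct a set $\HS_{n,s}\subseteq\M_N(\Q)^n$ of at most $N^{12}$ tuples such
that every nonzero $n$-variate rational formula of size at most $s$ is defined
and invertible at some tuple in $\HS_{n,s}$.
\end{theorem}

The formula may have any inversion height and arbitrary complex constants. The
dimension and the number of tuples are polynomial in $s$ alone, so
Theorem~\ref{thm:main} implies Theorem~\ref{thm:acm} for every $\theta$.
Querying all the tuples gives the next corollary.

\begin{corollary}[black-box $\rit$]
$\rit$ has a deterministic polynomial-time black-box algorithm.
\end{corollary}

\subsection{Proof Idea}

A rational formula is defined and invertible at a tuple as soon as a few
associated linear matrices are invertible there. So consider a linear matrix
$L$ that is invertible under \emph{some} substitution. We have to find such a
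substitution without looking at $L$.

We first substitute a fixed tuple $\ub{P}$ built from $N\times N$ Hilbert
matrices. The entries of a Hilbert matrix are the coefficients of a logarithm,
so a kernel vector of $L(\ub{P})$ is a very good polynomial approximation to a
combination of logarithms. The Wronskian of this approximation is a nonzero
rational function with a small denominator. That forces every nonzero kernel
vector, viewed as a vector of polynomials, to have degree close to $N$. The
kernel therefore has dimension bounded independently of $N$.

We then interpolate through $N$ conjugates of $\ub{P}$. This gives a family of
tuples that contains $\ub{P}$ and has a cyclic symmetry of order $N$. The
symmetry forces the dimension of the generic kernel to be a multiple of $N$.
For large $N$ that dimension is also less than $N$, so it is zero.

\subsubsection*{Informal summary.}
\begin{enumerate}
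\item At the Hilbert tuple, the nullity of $L$ is less than $N$
  (Lemma~\ref{lem:hilbert}).
\item Any $N$-dimensional tuple with nullity less than $N$ lies in an explicit
  three-parameter family on which $L$ is generically invertible
  (Lemma~\ref{lem:round}).
\item The parameters are set to the points of an integer grid
  (Section~\ref{sec:rit}).
\end{enumerate}

\subsection{Related results}

The proof in \cite{ACM24}, which extends \cite{ACM22}, is an induction on the
inversion height. At each level it embeds the Forbes--Shpilka generator
\cite{FS13} in a new cyclic division algebra, and applies it to a branching
program whose coefficients come from the previous level.

The closest earlier work, and the simplest earlier proof that we know of, is
\cite{OAI26b}. The polynomial bound is due to that paper. It also has the
three-step outline above, and the idea of using the second step once more to
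pass from a nonzero value to an invertible one. Our proof differs in how each
step is carried out.
\begin{enumerate}
\item For the first step, \cite{OAI26b} builds rectangular matrices over
  $\Q[t]$ that reverse Taylor expansions, and proves that they expand all small
  subspaces over $\Q((t))$. This takes integral bases for such subspaces, a
  comparison of the vanishing sequences of two reduced spaces at $n+1$ points,
  and a Wronskian bound for each space. We use constant square matrices and
  bound the degree of a single Wronskian.
\item For the second step, \cite{OAI26b} expands the matrices in the
  clock-and-shift basis, lifts them to an algebra, proves that it is a division
  algebra, and performs block elimination over it. We average over conjugates
  and take the determinant of one matrix identity.
\item For the third step, \cite{OAI26b} replaces a root of unity by a rational
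  matrix and must keep all of its components invertible at once. For us the
  root of unity is just one value of a parameter, so nothing has to be replaced.
\end{enumerate}

Several ingredients have a longer history. Chatterjee, Ghosh, Gurjar, Raj, and
Thierauf \cite{CGGRT26} used Wronskians to put bipartite matching and
noncommutative rank in NC (see also \cite{KS26}), building on the subspace
designs of Guruswami and Kopparty \cite{GK16}. Bounding the quality of an
approximation by showing that a Wronskian is a rational function is a classical
method in transcendence theory \cite{Shi89}. It is applied to logarithms and
their iterated integrals in the recent hitting sets for division-free models
\cite{BLMSSS26,OAI26a}. Lemma~\ref{lem:round} is an explicit form of the
regularity lemma of Ivanyos, Qiao, and Subrahmanyam \cite{IQS17}. Its proof
takes the classical norm argument for cyclic algebras \cite[\S14]{Lam01} and
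applies it directly to a kernel. None of these results is used as a black box.

\subsection{Organization}

Section~\ref{sec:prelim} recalls two standard tools, with proofs.
Sections~\ref{sec:hilbert} and~\ref{sec:round} prove the two main lemmas, and
Section~\ref{sec:rit} deduces Theorem~\ref{thm:main}. Section~\ref{sec:concl}
lists some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\M_N(F)$ for the $N\times N$ matrices over a field $F$, and $\nul T$
for the dimension of the kernel of a matrix $T$. Tuples are underlined, as in
$\ub{q}=(q_1,\dots,q_n)$.

A \emph{rational formula} is a tree whose leaves are variables $x_1,\dots,x_n$
or complex constants, and whose other nodes are binary gates $+,\times$ or
unary inverse gates. Its \emph{size} is the number of nodes. It is
\emph{nonzero} if it is defined and has a nonzero value at some tuple of
complex square matrices. This is the same as being nonzero in the free skew
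field \cite{Ami66}.

\subsection{Linear Matrices}

\begin{definition}
A \emph{linear matrix} of size $r$ is an expression $L=A_0+\sum_{i=1}^nA_ix_i$
with $A_i\in\M_r(\C)$. Its value at a tuple $\ub{q}$ of $\ell\times\ell$
matrices is $L(\ub{q})=A_0\otimes I_\ell+\sum_{i=1}^n A_i\otimes q_i$. We call
$L$ \emph{full} if $L(\ub{q})$ is invertible for some tuple $\ub{q}$ of complex
matrices.
\end{definition}

An invertible $L(\ub{q})$ maps $U\otimes\C^\ell$ injectively into
$(\sum_iA_iU)\otimes\C^\ell$. Hence a full linear matrix satisfies
\begin{equation}\label{eq:hall}
\dim\sum_{i=0}^nA_iU\;\geq\;\dim U\qquad\text{for every subspace }U\subseteq\C^r.
\end{equation}
This is the easy half of the criterion in \cite{FR04}. We also need the usual
linearization of formulas \cite{HW15}.

\begin{fact}\label{fact:lin}
For each rational formula $\Psi$ of size $s$ there is a linear matrix $T_\Psi$
of size at most $2s+1$, involving only the variables of $\Psi$, such that
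$\nul T_\Psi(\ub{q})=\nul\Psi(\ub{q})$ whenever $\Psi$ is defined at $\ub{q}$.
\end{fact}

\begin{proof}
We build a linear matrix $L$ of size at most $2s$, a constant row $u$ and a
constant column $v$ such that, wherever $\Psi$ is defined, $L$ is invertible
and $\Psi=uL^{-1}v$. For a leaf labelled $\lambda$, take
$L=\left(\begin{smallmatrix}1&-\lambda\\0&1\end{smallmatrix}\right)$,
$u=(1\ \ 0)$ and $v=\left(\begin{smallmatrix}0\\1\end{smallmatrix}\right)$.
For the gates, combine the triples $(L_j,u_j,v_j)$ of the inputs $\Psi_j$ as
follows:
\[
\begin{array}{c|ccc}
\Psi & L & u & v\\ \hline
\rule{0pt}{4.5ex}\Psi_1+\Psi_2 & \begin{pmatrix}L_1&0\\0&L_2\end{pmatrix}
  & (u_1\ \ u_2) & \begin{pmatrix}v_1\\v_2\end{pmatrix}\\[2.5ex]
\Psi_1\Psi_2 & \begin{pmatrix}L_1&-v_1u_2\\0&L_2\end{pmatrix}
  & (u_1\ \ 0) & \begin{pmatrix}0\\v_2\end{pmatrix}\\[2.5ex]
\Psi_1^{-1} & \begin{pmatrix}L_1&v_1\\-u_1&0\end{pmatrix}
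  & (0\ \ 1) & \begin{pmatrix}0\\1\end{pmatrix}
\end{array}
\]
The first two cases follow by inverting a block triangular matrix. In the
third, the Schur complement of $L_1$ is $u_1L_1^{-1}v_1=\Psi_1$. Finally, let
$T_\Psi=\left(\begin{smallmatrix}L&v\\-u&0\end{smallmatrix}\right)$. Wherever
$\Psi$ is defined, $L$ is an invertible block of $T_\Psi$ with Schur complement
$\Psi$, so the two nullities agree.
\end{proof}

\subsection{Wronskians}

Let $\C((1/t))$ be the field of formal series $\sum_{j\leq d}\alpha_jt^j$ with
$d\in\mathbb{Z}$. The \emph{degree} of a nonzero series is the largest exponent
in it, and $\deg0=-\infty$. Degrees add under multiplication and do not
increase under differentiation. The \emph{tail} of a series is the sum of its
terms with negative exponents.

\begin{fact}[see \cite{BD10}]\label{fact:wr}
If $\psi_1,\dots,\psi_b\in\C((1/t))$ are linearly independent over $\C$, then
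their Wronskian $\det\bigl(\psi_j^{(k)}\bigr)_{1\leq j\leq b,\ 0\leq k<b}$ is
nonzero.
\end{fact}

\begin{proof}
A change of basis scales the Wronskian by a nonzero constant, so we may assume
that the $\psi_j$ are monic with distinct degrees $d_j$. The coefficient of
$t^{\sum_jd_j-\binom b2}$ in the Wronskian is then
$\det\bigl(d_j(d_j-1)\cdots(d_j-k+1)\bigr)_{j,k}$. This equals the Vandermonde
determinant of $d_1,\dots,d_b$, which is nonzero.
\end{proof}

\section{An Almost Hitting Point from Hilbert Matrices}\label{sec:hilbert}

Fix $N\geq1$. For $0\leq i\leq n$, let $c_i=i+1$ and define
\begin{equation}\label{eq:hilbert}
H_i=\left(\frac{c_i^{\,j+k+1}}{j+k+1}\right)_{0\leq j,k<N},
\qquad P_i=H_0^{-1}H_i .
\end{equation}
The Hilbert matrix $H_0$ is invertible, being the Gram matrix of
$1,t,\dots,t^{N-1}$ on $[0,1]$. We call $\ub{P}=(P_1,\dots,P_n)$ the
\emph{Hilbert tuple}.

\begin{lemma}\label{lem:hilbert}
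Let $L=A_0+\sum_iA_ix_i$ be a full linear matrix of size $r$ in which at most
$m$ variables occur. Then $\nul L(\ub{P})\leq2(m+2)r^2$, for every $N$.
\end{lemma}

\begin{proof}
The matrix $L(\ub{P})$ has the same kernel as
$(I_r\otimes H_0)L(\ub{P})=\sum_{i=0}^nA_i\otimes H_i$. View a vector in
$\C^r\otimes\C^N$ as a column of $r$ polynomials in $t$ of degree less than
$N$. Let $f$ be a nonzero kernel vector, and let $d$ be the largest degree of
its entries. We will show that
\begin{equation}\label{eq:goal}
d>N-2(m+2)r .
\end{equation}
A kernel vector is then determined by the top $2(m+2)r$ coefficients of each of
its $r$ entries, which gives the lemma.

\medskip\noindent\textbf{The kernel vector as an approximation.}
Let $\varphi_i=-\log(1-c_i/t)=\sum_{j\geq1}c_i^{\,j}t^{-j}/j$. For a polynomial
$p=\sum_kp_kt^k$ and $j\geq0$, the coefficient of $t^{-j-1}$ in $\varphi_ip$ is
\begin{equation}\label{eq:coeff}
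\sum_k\frac{c_i^{\,j+k+1}}{j+k+1}\,p_k .
\end{equation}
When $j<N$ and $\deg p<N$, this is entry $j$ of $H_ip$. Let $h$ be the tail of
the column $\sum_i\varphi_iA_if$. Since $f$ is in the kernel, every entry of
$h$ has degree less than $-N$.

\medskip\noindent\textbf{Choosing independent series.}
Let $g$ be a column formed by a maximal $\C$-linearly independent set of
entries of $f$, and let $a$ be its length. Then $1\leq a\leq r$, and $f=Bg$ for
a constant $r\times a$ matrix $B$ of rank $a$. We claim that $h$ has at least
$a$ linearly independent entries.

Suppose that $\mu h=0$ for a constant row $\mu$, and write
$\mu A_if=\sum_kp_{ik}t^k$. By \eqref{eq:coeff}, for all $j\geq0$,
\[
\sum_{i=0}^nc_i^{\,j+1}R_i(j)=0,
\qquad\text{where}\quad R_i(j)=\sum_k\frac{c_i^{\,k}\,p_{ik}}{j+k+1}.
\]
Each rational function $R_i$ must vanish identically, for otherwise the nonzero
term with the largest $c_i$ would dominate as $j\to\infty$. The summands of
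$R_i$ have distinct poles, so all $p_{ik}$ are zero. Thus $\mu A_iBg=0$, and
hence $\mu A_iB=0$, for every $i$. Apply \eqref{eq:hall} to the column space of
$B$. It shows that such rows $\mu$ form a space of dimension at most $r-a$,
which proves the claim.

Let $\tilde h$ be a column of $a$ independent entries of $h$. The entries of
$g$ are polynomials and those of $\tilde h$ are tails, so all $2a$ of them are
linearly independent. By Fact~\ref{fact:wr}, their Wronskian
\[
W=\det\begin{pmatrix}g&g'&\cdots&g^{(2a-1)}\\
\tilde h&\tilde h'&\cdots&\tilde h^{(2a-1)}\end{pmatrix}
\]
is nonzero. Bounding degrees row by row gives $\deg W<ad-aN$.

\medskip\noindent\textbf{The Wronskian is a rational function.}
Let $M$ consist of the $a$ rows of $\sum_i\varphi_iA_iB$ that correspond to
$\tilde h$, and put $\rho_k=\tilde h^{(k)}-Mg^{(k)}$. Then $\rho_0$ is a column
of polynomials, and
\[
\rho_{k+1}=\rho_k'+M'g^{(k)} .
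\]
Let $\pi=t\prod_{i:A_i\neq0}(t-c_i)$, so that $\deg\pi\leq m+2$. Since
$\varphi_i'=1/t-1/(t-c_i)$, the matrix $\pi M'$ has polynomial entries. By
induction on $k$, so does $\pi^k\rho_k$.

In the determinant $W$, subtract $M$ times the upper half from the lower half.
The lower half becomes $(\rho_0\ \cdots\ \rho_{2a-1})$, and multiplying its $a$
rows by $\pi^{2a}$ makes every entry a polynomial. Therefore $\pi^{2a^2}W$ is a
nonzero polynomial, and
\[
0\;\leq\;\deg\bigl(\pi^{2a^2}W\bigr)\;<\;2a^2(m+2)+ad-aN .
\]
Dividing by $a$ and using $a\leq r$ gives \eqref{eq:goal}.
\end{proof}

\begin{remark}
The nullity need not be zero. If $A_0,A_1,A_2$ are a basis of the $3\times3$
skew-symmetric matrices, then $L$ is full, but $\sum_iA_i\otimes H_i$ is
skew-symmetric and hence singular for odd $N$.
\end{remark}

\section{Hitting Set for \textsc{NSingular} from an Almost Hitting Point}
\label{sec:round}

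Fix $N\geq1$, and let $w,y,z$ be commuting indeterminates. Let $Z$ be the
$N\times N$ matrix with ones just above the diagonal, $z$ in the bottom left
corner, and zeros elsewhere, so that $Z^N=zI_N$. Let
$\eta(y)=(1+y+\dots+y^{N-1})/N$. To a tuple $\ub{q}\in\M_N(\C)^n$ we associate
the family $\ub{q}^*(w,y,z)$ given by
\begin{equation}\label{eq:family}
q_i^*(w,y,z)=\sum_{l=0}^{N-1}\eta(w^ly)\,Z^l\,q_i\,Z^{-l}.
\end{equation}

\begin{lemma}\label{lem:round}
Let $L$ be a linear matrix of size $r$, and let $\ub{q}\in\M_N(\C)^n$ satisfy
$\nul L(\ub{q})<N$. Then $\det\bigl(z\,L(\ub{q}^*)\bigr)$ is a nonzero
polynomial in $w,y,z$, of degree at most $rN^3$ in each variable. In
particular, $L$ is full.
\end{lemma}

\begin{proof}
Since $zZ^{-l}=Z^{N-l}$, the entries of $zq_i^*$ are polynomials of degree at
most $N^2$ in each variable. This gives the degree bound.

Let $\omega$ be a primitive $N$th root of unity. It suffices to show that
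$T=L(\ub{q}^*(\omega,y,z))$ is invertible over $\C(y,z)$. Let $k=\nul T$. We
have $\eta(1)=1$ and $\eta(\omega^l)=0$ for $0<l<N$, so setting $y=1$ turns $T$
into $L(\ub{q})$. Specialization cannot raise the rank, and hence $k<N$.

Let $\sigma$ be the automorphism of $\C(y,z)$ that sends $y$ to $\omega y$ and
fixes $\C(z)$, applied entrywise to matrices. When $w=\omega$, the summand in
\eqref{eq:family} depends only on $l$ modulo $N$, because $Z^N$ is a scalar
matrix. Shifting $l$ by one shows that $Z\,\sigma(q_i^*)\,Z^{-1}=q_i^*$. With
$S=I_r\otimes Z$, we get $S\,\sigma(T)=TS$.

Suppose that $k>0$, and let the columns of $K$ be a basis of $\ker T$. Then
$TS\,\sigma(K)=S\,\sigma(TK)=0$, so $S\,\sigma(K)=KG$ for a $k\times k$ matrix
$G$ over $\C(y,z)$. Since $\sigma(S)=S$, iterating this identity gives
\[
zK\;=\;S^N\sigma^N(K)\;=\;K\,G\,\sigma(G)\cdots\sigma^{N-1}(G).
\]
Cancel $K$ and take determinants:
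\[
z^k=\prod_{l=0}^{N-1}\sigma^l(\det G).
\]
The $z$-degree of a rational function (that of the numerator minus that of the
denominator) is additive over products and is preserved by $\sigma$. Thus
$k=N\deg_z(\det G)$, contradicting $0<k<N$. So $k=0$.

For the last assertion, substitute complex numbers at which $z$ and the
determinant are both nonzero.
\end{proof}

Lemmas~\ref{lem:hilbert} and~\ref{lem:round} already give a hitting set for
$\nsing$. If $N>2(n+2)r^2$, then every full $n$-variate linear matrix of size
$r$ is invertible at $\ub{P}^*(w,y,z)$ for some
$w,y,z\in\{1,\dots,rN^3+1\}$.

\section{Derandomizing Black-box RIT}\label{sec:rit}

Let $N=55s^3$, and let $\ub{P}$ be the Hilbert tuple \eqref{eq:hilbert} of
dimension $N$. The hitting set is
\[
\HS_{n,s}=\left\{\left(\sum_{l=0}^{N-1}\eta(w^ly)\,Z^lH_0^{-1}H_iZ^{-l}
\right)_{1\leq i\leq n}\ :\ w,y,z\in\{1,\dots,N^4\}\right\},
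\]
that is, the set of values of $\ub{P}^*$ on this grid.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set has at most $N^{12}$ tuples. Each is obtained by inverting $H_0$ and
forming sums of products of $\poly(N)$ rational matrices, whose entries have
$\poly(N,\log n)$ bits. The construction therefore takes $\poly(n,s)$ bit
operations.

Let $\Phi$ be a formula of size at most $s$ that is defined and nonzero at a
tuple $\ub{q}$, of any dimension $\ell$. Let $\mathcal{F}$ consist of $\Phi$
and the subformulas that are inputs to inverse gates, so that
$|\mathcal{F}|\leq s$. Fix $\Psi\in\mathcal{F}$. The linear matrix $T_\Psi$ of
Fact~\ref{fact:lin} has size at most $3s$ and involves at most $s$ variables.

The value $\Psi(\ub{q})$ is defined and nonzero, so
$\nul T_\Psi(\ub{q})=\nul\Psi(\ub{q})<\ell$. By Lemma~\ref{lem:round}, applied
in dimension $\ell$, the matrix $T_\Psi$ is full. Lemma~\ref{lem:hilbert} then
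gives
\[
\nul T_\Psi(\ub{P})\;\leq\;2(s+2)(3s)^2\;\leq\;54s^3\;<\;N .
\]
Now apply Lemma~\ref{lem:round} to $\ub{P}$, for each $\Psi\in\mathcal{F}$.
It shows that
\[
\Delta(w,y,z)=\prod_{\Psi\in\mathcal{F}}\det\bigl(z\,T_\Psi(\ub{P}^*)\bigr)
\]
is a nonzero polynomial of degree at most $3s^2N^3<N^4$ in each variable. Such
a polynomial cannot vanish on all of $\{1,\dots,N^4\}^3$. Hence some
$\ub{p}\in\HS_{n,s}$ makes $T_\Psi(\ub{p})$ invertible for every
$\Psi\in\mathcal{F}$.

Evaluate $\Phi$ at $\ub{p}$ from the leaves upward. On reaching an inverse gate
with input $\Psi$, the value $\Psi(\ub{p})$ is already defined, and it is
invertible by Fact~\ref{fact:lin}. So the evaluation never fails. The same fact
with $\Psi=\Phi$ shows that $\Phi(\ub{p})$ is invertible.
\end{proof}

\begin{remark}
For formulas with rational constants, one tuple of larger dimension suffices.
In that case $\Delta$ has rational coefficients. Put $D=N^4$ and
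$\tau=2^{1/D^3}$, an algebraic number of degree $D^3$. The polynomial
$\Delta(t,t^D,t^{D^2})$ is nonzero and has degree less than $D^3$, so it does
not vanish at $\tau$. Thus $\Phi$ is defined and invertible at
$\ub{P}^*(\tau,\tau^D,\tau^{D^2})$. Replacing $\tau$ by the companion matrix of
$t^{D^3}-2$ gives a single hitting point in $\M_{N^{13}}(\Q)^n$.
\end{remark}

\section{Conclusion}\label{sec:concl}

Hilbert matrices bring every full linear matrix within a bounded distance of
full rank, and a cyclic symmetry closes the gap. These two facts suffice to
derandomize black-box $\rit$.

We have not optimized the parameters. Random matrices of dimension $O(s)$ hit a
formula of size $s$ \cite{DM17}, and it would be interesting to match this with
an explicit set of polynomial size. Our construction also needs characteristic
zero, both for the entries of $H_i$ and for the Wronskian. Is there an equally
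short proof in small characteristic?

\end{document}
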